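\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\mfD}{\mathfrak{D}}
\newcommand{\mfK}{\mathfrak{K}}
\newcommand{\mfH}{\mathfrak{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Fourier algebras and finite rank approximation]{The Fourier algebra of a groupoid and approximation by finite rank maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a minimal, principal, uniquely ergodic \'etale groupoid $G$ whose reduced $C^*$-algebra has the completely contractive approximation property, and whose $\mathrm{II}_1$ factor has its weak$^*$ version, although $G$ is not weakly amenable and does not even have the approximation property. So the theorems of Haagerup and of Haagerup and Kraus, which replace finite rank maps by multipliers from the Fourier algebra, fail for groupoids and for ergodic measured equivalence relations.
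\end{abstract}
\maketitle

\section{Introduction}

For a discrete group $\Gamma$, Eymard's Fourier algebra $A(\Gamma)$ (\cite{eymard}) acts on $C^*_r(\Gamma)$ and on the von Neumann algebra $L(\Gamma)$ by multiplying Fourier coefficients. The group is {\em weakly amenable} (\cite{ch}) if $A(\Gamma)$ has an approximate identity whose members act with uniformly bounded cb-norms. Haagerup (\cite{haag}) proved that such summation methods are as good as any others. If the identity map of $C^*_r(\Gamma)$ or $L(\Gamma)$ is a limit of uniformly completely bounded finite rank maps, then it is a limit of multipliers from $A(\Gamma)$ with the same bound. Haagerup and Kraus (\cite{hk}) proved the corresponding theorem for the weaker {\em approximation property} (AP), where no uniform bound is required. It is through these theorems that harmonic analysis gives lower bounds for the approximation constants of operator algebras.

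Fourier and Fourier--Stieltjes algebras for a groupoid $G$ were introduced by Renault (\cite{ren}) in the measured case, by Ramsay and Walter (\cite{ramwal}) in the Borel case and by Paterson (\cite{pat}) in the continuous case. The last of the problems in \cite{pat} concerns approximate identities in $A(G)$. Weak amenability was brought into orbit equivalence theory by Cowling and Zimmer (\cite{cz}). For \'etale groupoids it has been studied by Pacheco (\cite{pach}), whose aim was to extend Haagerup's theorem, and applications to bimodules and intermediate subalgebras are given in \cite{aak}.

A compactly supported multiplier on a groupoid need not have finite rank. So weak amenability of $G$ need not give approximation of $C^*_r(G)$ by uniformly completely bounded finite rank maps, and the action of $SL_2(\Z)$ on the torus is a counterexample (\cite{haag}). The substantial half of Haagerup's theorem is the other one: {\em does approximation of the operator algebra by finite rank maps force approximation by multipliers from $A(G)$?} It does for completely positive maps, since nuclearity of $C^*_r(G)$ implies amenability of the \'etale groupoid $G$ (\cite{adr}). It does for actions of discrete groups on compact spaces, where Haagerup's argument still applies (cf. \cite{mckee}). It also does when the approximating maps are $C_0(G^0)$-module maps. This last case was left open in \cite{pach}, and we give the short proof in \S 2.

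The main theorem of the paper (Theorem~\ref{th:main}) is that in general it does not. There is a minimal, principal, \'etale groupoid $G$ over the Cantor set, with a unique invariant probability measure, such that the simple algebra $C^*_r(G)$ and the $\mathrm{II}_1$ factor $L(G)$ can both be approximated by finite rank {\em complete contractions}. Yet $G$ has neither weak amenability nor the AP, even if measurable multipliers are allowed. In particular, a $\mathrm{II}_1$ factor with Cowling--Haagerup constant $1$ can have a Cartan subalgebra whose equivalence relation is not weakly amenable. A variant (Corollary~\ref{cor:twist}) shows that the AP of a principal groupoid is not determined by its twisted algebra, and that a $\pm1$-valued twist can turn a crossed product without the operator approximation property into one with the completely contractive approximation property.

Here is the idea. We glue finite graphs together, level by level, to obtain a group $Q$. The graphs of level $j$ have a parameter $c_j$ of order $j$. They prevent the averages of a multiplier of norm one from changing by more than about $c_j^{-4/3}$ across that level. These numbers are summable, so $Q$ does not have the AP. After a twist by signs at level $j$, however, a multiplier of norm about $c_j$ can fall from $1$ to $0$. Since $\sum 1/c_j=\infty$, we can mix these twisted multipliers with weights much smaller than $1/c_j$. The main estimate (\S 5) shows that the costs at different levels do not add up. In the groupoid $G$, the $j$th twist is visible only on a set of units of measure $2/c_j$. A finite rank map can move mass into that set and exploit it. A Fourier multiplier cannot.

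The telescoping argument against the AP is of the kind used by Lafforgue and de la Salle (\cite{lds}). Building expanders into a presentation is due to Gromov (\cite{gromov}), and Osajda (\cite{osajda}) used Agol's theorem to keep such a group residually finite. We decompose kernels on a cube complex by medians, as Mizuta (\cite{mizuta}) does for radial kernels. The use of profinite actions, and the exchange of one Cartan subalgebra for another, follow ideas of Ozawa and Popa (\cite{op}). Some open problems are listed at the end.

\section{Preliminaries}

Inner products are conjugate linear in the first variable. The {\em Schur norm} $\norm{K}_S$ of a kernel $K$ on $I\times I$ is the infimum of $\sup\norm{\xi(x)}\sup\norm{\eta(y)}$ over all Hilbert space factorizations $K(x,y)=\langle\xi(x),\eta(y)\rangle$. It equals the norm of the entrywise product $T\to K\circ T$ on finite scalar matrices (\cite[Appendix D]{bo}), and it is submultiplicative. Suppose that $K_j(x,y)=\langle\xi_j(x),\eta_j(y)\rangle$ for finitely many $j$, that $\lambda_j\geq0$, and that the $T_j$ are contractions on $\ell^2(I;\mfH)$. Then
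\begin{equation}\label{eq:mix}
\Big\|\sum_j\lambda_jK_j\circ T_j\Big\|^2\leq
\sup_x\sum_j\lambda_j\norm{\xi_j(x)}^2\ \sup_y\sum_j\lambda_j\norm{\eta_j(y)}^2 .
\end{equation}
Indeed, the operator is $V_\xi^*(\oplus_j T_j\otimes1)V_\eta$, where $V_\xi(\delta_x\otimes v)=\oplus_j\lambda_j^{1/2}\delta_x\otimes v\otimes\xi_j(x)$.

A $C^*$-algebra has the {\em completely contractive approximation property} (CCAP) if its identity map is a point-norm limit of finite rank maps $\Phi_i$ with $\limsup\norm{\Phi_i}_{cb}\leq1$. The {\em weak$^*$ CCAP} of a von Neumann algebra is defined likewise, using normal maps and point-weak$^*$ convergence. These properties pass to matrix algebras, direct summands and ranges of (normal) conditional expectations. A discrete group has the AP if and only if its reduced $C^*$-algebra has the operator approximation property (OAP) (\cite{hk}).

Groupoids will be second countable, Hausdorff and \'etale, with unit space $G^0$ and source fibers $G_u$. The regular representation on $\ell^2(G_u)$ is $\pi_u(f)=[f(\alpha\beta^{-1})]_{\alpha,\beta}$. We write $M_\phi f=\phi f$ for the pointwise product. Then
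\begin{equation}\label{eq:cb}
\norm{M_\phi}_{cb}\leq\sup_u\norm{[\phi(\alpha\beta^{-1})]_{\alpha,\beta\in G_u}}_S
\end{equation}
on $C^*_r(G)$. The groupoid is {\em weakly amenable} if there are $\phi_i\in C_c(G)$ tending to $1$ uniformly on compact sets, with $\sup\norm{M_{\phi_i}}_{cb}<\infty$. The infimum of these suprema is $\Lambda(G)$.

Let $E:C^*_r(G)\to C_0(G^0)$ be the expectation. A {\em module map of finite rank} is a map $\Phi(f)=\sum_{l=1}^n h_l*E(g_l^**f)$ with $g_l,h_l\in C^*_r(G)$. Let $\Lambda_{mod}(G)$ be the infimum of the cb-bounds of nets of such maps that tend pointwise to the identity. Pacheco (\cite{pach}) proved that $\Lambda_{mod}(G)\leq\Lambda(G)$, with equality for discrete groupoids and for partial actions.

\begin{proposition}\label{prop:mod}
$\Lambda_{mod}(G)=\Lambda(G)$ for every $G$.
\end{proposition}
\begin{proof}
Let $\Phi$ be as above. After a small perturbation in cb-norm, $g_l,h_l\in C_c(G)$. Put $\phi=\sum_l h_l\overline{g_l}$. If $f$ is supported in a bisection containing $\alpha$, then $\Phi(f)(\alpha)=\phi(\alpha)f(\alpha)$. So $\phi\to1$ locally uniformly when $\Phi\to\id$.

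For $\alpha$ in a finite subset of $G_u$, choose $f_\alpha$ supported in a bisection, with $f_\alpha(\alpha)=\norm{f_\alpha}_\infty=1$. For a scalar matrix $T$, the matrix $[T_{\alpha\beta}f_\alpha*f_\beta^*]$ has norm at most $\norm T$. Apply $\pi_u\Phi$ to its entries and compress to the span of the vectors $\delta_\alpha\otimes\delta_\alpha$. The result is $[T_{\alpha\beta}\phi(\alpha\beta^{-1})]$. By (\ref{eq:cb}), $\norm{M_\phi}_{cb}\leq\norm\Phi_{cb}$.
\end{proof}

Now let $\mu$ be an invariant probability measure on $G^0$ with full support. Let $\mu_G$ be the measure on $G$ obtained by integrating the counting measures, $\tau=\mu\circ E$ the faithful trace on $C^*_r(G)$, and $L(G)$ the associated von Neumann algebra. We define $\cM_0(G)$ to be the space of bounded Borel functions $\phi$ on $G$ such that:
\begin{itemize}
\item[(i)] $M_\phi$ defines a normal, completely bounded map on $L(G)$;
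\item[(ii)] for each $\eps>0$ there is $F\subset G^0$ with $\mu(F)>1-\eps$ and $\mu_G(G_{|F}\cap\{|\phi|>\eps\})<\infty$.
\end{itemize}
This space contains Paterson's algebra $A(G)$, which lies between $C_c(G)$ and $C_0(G)$. It also contains Renault's measured Fourier algebra. (For (ii), apply Egorov's theorem to the two sections that define a coefficient.) Measured weak amenability asks for a cb-bounded net in the latter algebra that tends weak$^*$ to $1$ in $L^\infty(G)$. The AP asks for a net in the Fourier algebra such that $M_{\phi_i}\otimes\id\to\id$ pointwise. Here convergence is in norm on $C^*_r(G)\otimes\mfK(\ell^2)$ in the continuous case, and weak$^*$ on $L(G)\bar\otimes\mfB(\ell^2)$ in the measured case.

\medskip\noindent{\bf Definition}
An {\em obstruction} for $(G,\mu)$ consists of an element $a\in C^*_r(G)\otimes\mfK(\ell^2)$ and a normal functional $\omega$ on $L(G)\bar\otimes\mfB(\ell^2)$ such that
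\[ \omega(a)=1,\qquad \omega((M_\phi\otimes\id)a)=0\quad\text{for all }\phi\in\cM_0(G). \]

An obstruction clearly excludes both forms of the AP. It also excludes both forms of weak amenability, and any cb-bounded approximate identity in $A(G)$. For if $\phi_i\to1$ weak$^*$, then $\tau(g^**M_{\phi_i}f)\to\tau(g^**f)$ for $f,g\in C_c(G)$. When the cb-norms are bounded, it follows by density that $\omega((M_{\phi_i}\otimes\id)a)\to1$.

\section{Graphs from quadratic forms}

Let $V$ be a finite abelian group, and let $T,S_1,S_2,\ldots$ be disjoint subsets of $V$. On two copies $V^+,V^-$ of $V$, join $x^+$ to $y^-$ by an {\em upper edge} if $y-x\in T$, and by a {\em lower edge} if $y-x\in\bigcup S_i$. We call this bipartite graph a {\em packet}. Its $i$th {\em sheet} is the subgraph with all the vertices, all the upper edges, and the lower edges given by $S_i$. For a sheet, $R_0$ and $R_1$ denote the adjacency matrices of the lower and the upper edges, each divided by its degree.

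\begin{proposition}\label{prop:graph}
Let $\kappa\geq0$ be an integer and $n=2\kappa+10$. For every sufficiently large power $c$ of $3$, there is a packet with $c^\kappa$ sheets, $|V|=c^{n(n+1)}$, $|S_i|=c^3$ and $|T|=c^4$, and a symmetric kernel $k$ on its vertices with values in $[-1,1]$, such that:
\begin{itemize}
\item[(i)] the packet has no $4$-cycle;
\item[(ii)] $k=\pm1$ on lower edges, $k=0$ on upper edges, and $\norm k_S\leq3c$;
\item[(iii)] in each sheet, $\sum_{v\sim m}k(r,v)^2\leq2c$ for all vertices $r\neq m$;
\item[(iv)] in each sheet, $\norm{R_0-R_1}\leq2c^{-4/3}$ and $\norm{k\circ R_0}\leq3/c$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $q=c^2$ and let $V$ be the space of quadratic forms on $\F_q^n$. Choose the elements of $T$ uniformly from $V$. Choose each element of each $S_i$ as $a\ell^2$, with $a$ uniform in $\F_q^\times$ and $\ell$ a uniform linear form. All choices are independent.

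The probability that some four of the $\ell$'s are linearly dependent is at most $q^{2\kappa+6}\cdot4q^{3-n}=4/q$. There are at most $q^{4n+4}$ forms of rank $\leq4$, and at most $81q^8$ nontrivial $\F_3$-linear combinations of at most four members of $T$. Each such combination is uniform in $V$, and $4n+12<n(n+1)/2$. So with probability tending to $1$, any four $\ell$'s are independent and all these combinations have rank $\geq5$. Assume this. The chosen elements are then distinct. A $4$-cycle would give a nontrivial $\F_3$-linear relation among at most four of them. By rank, the relation cannot involve $T$, and squares of independent linear forms are independent. This proves (i).

Let $\mathbf e$ be a nontrivial additive character of $\F_q$ and $\varepsilon$ the quadratic character. As $q\equiv1\pmod4$, the Gauss sum $g=\sum_x\mathbf e(x^2)$ is $\pm c$. Put
\[ f_0(v)=g\,q^{-n}\sum_{u\in\F_q^n}\mathbf e(v(u)). \]
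Diagonalizing $v$ shows that $f_0(v)=\pm c^{1-\operatorname{rank}v}$ and $f_0(a\ell^2)=\varepsilon(a)$. Since $f_0/g$ is an average of characters, $\norm{f_0}_{A(V)}\leq c$. Let $f$ be $0$ on $T\cup\{0\}$ and $f_0$ elsewhere. Then $|f|\leq1$ and $\norm f_{A(V)}\leq2c+1$. Set $k(x^+,y^-)=k(y^-,x^+)=f(y-x)$, and let $k$ vanish on pairs of the same sign. This gives (ii).

The sum in (iii) is either zero or $\sum_{s\in S_i\cup T}f(v+s)^2$ for some $v\neq0$. At most one $s\in T$ has $\operatorname{rank}(v+s)\leq2$, so $T$ contributes at most $1+c^4c^{-4}=2$. If $s=a\ell^2\in S_i$ and $v+s$ has rank one, then the range of the bilinear form of $v$ has dimension at most two and contains $\ell$. So there are at most two such $s$. The rest of $S_i$ contributes at most $c^3c^{-2}$. The total is at most $c+4$, giving (iii).

The characters of $V$ are the functions $\mathbf e\circ\xi$ with $\xi$ linear over $\F_q$. If $\xi\neq0$, then $\ell\to\xi(\ell^2)$ is a nonzero quadratic form, so it vanishes with probability at most $2/q$. Averaging first over $a$, we get
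\[ |\mathbb E\,\mathbf e(\xi(a\ell^2))|\leq 2/q\quad(\xi\neq0),\qquad
|\mathbb E\,\varepsilon(a)\mathbf e(\xi(a\ell^2))|\leq 2/c\quad(\text{all }\xi). \]
By Hoeffding's inequality, a mean of at least $c^3$ independent variables of modulus at most $1$ differs from its expectation by more than $c^{-4/3}/2$ with probability at most $4\exp(-c^{1/3}/16)$. The number of sheets and characters is polynomial in $c$. So with probability tending to $1$, all the corresponding means over the $S_i$, and the means of all characters over $T$, are this close to their expectations. The norms in (iv) are the largest moduli of the relevant Fourier coefficients, and (iv) follows.
\end{proof}

We use only $\kappa=0$ and $\kappa=114$, for which a packet has $c^{113}$ and $c^{56999}$ lower edges respectively. The second value is needed only for residual finiteness.

\section{A square complex and the groups $Q$ and $H$}

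Fix a power $c_0\geq3^{113}$ of $3$ beyond which Proposition~\ref{prop:graph} applies for both values of $\kappa$. Let $c_j$ be the least power of $3$ with $c_j\geq c_0+j$. Then
\begin{equation}\label{eq:cj}
c_{j+1}^{113}\leq c_j^{114},\qquad\sum 1/c_j=\infty,\qquad\sum c_j^{-4/3}<\infty .
\end{equation}
For each $j\geq0$ we define finitely many disjoint {\em sheets of level $j$}, and a partition of their upper edges into {\em families}. These families have a common size $N_{j+1}\geq c_j^{114}$, which is a power of $3$. Level $0$ is a single sheet with $c=c_0$ and $\kappa=0$, and its upper edges form one family.

Suppose that level $j-1$ is defined. Call $j$ {\em special}, and put $\kappa=114$, if $N_j\geq c_j^{56999}$. Otherwise put $\kappa=0$. For each family of level $j-1$, take disjoint copies of the packet with parameters $c_j,\kappa$, having $N_j$ lower edges in all. {\em Match} these lower edges bijectively with the edges of the family. The sheets of level $j$ are the sheets of all these packets, made disjoint. If $j$ is not special, the upper edges of the sheets attached to one old family form a new family, and $N_{j+1}=c_jN_j$. If $j$ is special, a new family consists of the $c_j^{114}$ copies of one upper edge of one packet. Since $c_j$ grows linearly, there are infinitely many special $j$.

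Let $\mathcal L$ be the bipartite multigraph on the vertices of all the sheets, in which each matched pair of edges $\{a^+,a^-\}$, $\{b^+,b^-\}$ contributes two edges, $a^+b^-$ and $a^-b^+$. Define $\mathcal L_j$ likewise, from the sheets of level $<j$ and the {\em packets} of level $j$. The next proof uses a switching argument of the kind introduced by Erd\H os and Sachs.

\begin{proposition}\label{prop:girth}
The matchings can be chosen so that $\mathcal L$ and all the $\mathcal L_j$ have no cycles of length $2$ or $4$.
\end{proposition}
\begin{proof}
Separating packets into sheets creates no such short cycles, so we treat $\mathcal L_j$, by induction. Choose the matchings at level $j$ to minimize first the number of $2$-cycles and then the number of $4$-cycles. Suppose that a short cycle remains. It uses an edge contributed by a pair matched at level $j$. Let $U$ be the four vertices of this pair.

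Degrees are at most $\Delta=2c_j^{\kappa+4}$, and $8\Delta^4<N_j$. So there is another pair, belonging to the same family, whose vertex set $U'$ is at distance at least $4$ from $U$. Exchange the partners in the two pairs. This destroys the given cycle and introduces four disjoint edges from $U$ to $U'$. A new short cycle must use an even number of these. It is therefore a $4$-cycle, and it contains a surviving old edge with both ends in $U$. That edge was parallel to one of the removed edges. So no $2$-cycle is created, and a $4$-cycle is created only if a $2$-cycle is destroyed. This contradicts minimality.
\end{proof}

Define a square complex $\cX$ as follows. It has a vertex $o$, and one further vertex for each sheet. Each vertex $a$ of a sheet gives an edge from $o$ to the vertex representing that sheet. This edge has the {\em level} of the sheet and the {\em sign} of $a$. For $a,a'$ in one sheet, $[a,a']$ is the loop that goes out along $a$ and returns along $a'$. For each matched pair we attach a square along $[a^+,a^-][b^+,b^-]$. Let $Q=\pi_1(\cX,o)$.

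The link of $o$ is $\mathcal L$, and the other links are subgraphs of sheets. So all links have girth at least $6$, and the universal cover $X$ is a CAT(0) square complex (\cite{bh}). It is not locally finite. The vertices of $X$ over $o$ will be called {\em points}, and they form a set $P$. The other vertices are {\em blocks}. A block has a level, and its neighbors are identified with the vertices of a sheet. Two opposite corners of each square are points, and the other two are blocks of consecutive levels. Adjacent edges of a square have opposite signs.

Let $Z=\bigoplus_{j\geq1}\{1,z_j\}$, and let $Z_j$ be the subgroup generated by $z_1,\ldots,z_j$. For a square whose lower edge $\{b^+,b^-\}$ has level $j$, put $z_\square=1$ if $k(b^+,b^-)=1$, and $z_\square=z_j$ otherwise. Let $H$ be the group generated by a central copy of $Z$ and symbols $[a,a']$, subject to
\begin{equation}\label{eq:rel}
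[a,a'][a',a'']=[a,a''],\qquad [a^+,a^-][b^+,b^-]=z_\square .
\end{equation}
Then $H/Z=Q$. As $X$ is contractible, there is a $Z$-valued function $\gamma$ on its edges whose product around each square is $z_\square$. Write $\gamma(\pi)$ for the product along a path $\pi$. A path from a point $x$ to a point $y$ spells an element $h(\pi)\in H$. The formula
\begin{equation}\label{eq:act}
(x,z)\,h(\pi)=(y,z\gamma(\pi))
\end{equation}
defines a right action of $H$ on $P\times Z$, in which $Z$ acts by translation. In particular, $Z$ embeds in $H$.

\begin{proposition}\label{prop:rf}
There are finite index normal subgroups $H_1\supset H_2\supset\cdots$ of $H$ with intersection $Z$, and homomorphisms $r_j:H_j\to\{1,z_j\}$ that extend the coordinate projections of $Z$.
\end{proposition}
\begin{proof}
Let $j$ be special. Build a finite complex $\cX_j$ as above, from the sheets of level $<j$ and the packets of level $j$. Let $Q'_j$ be its fundamental group, and $H'_j$ the central extension by $Z_j$ given by (\ref{eq:rel}). The links again have girth at least $6$, so hyperbolic squares with angles $\pi/3$ make $\cX_j$ locally CAT($-1$). Thus $Q'_j$ and $H'_j$ are hyperbolic groups that act properly and cocompactly on a CAT(0) cube complex. (The action of $H_j'$ can be made faithful by adding an orbit of pendant edges.) By Agol's theorem (\cite[Theorem 1.1, Corollary 1.2]{agol}), such groups are residually finite.

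We define a homomorphism $H\to H'_j$. Generators of level $\leq j$ have their obvious images, and $z_i\to1$ for $i>j$. A sheet of level $i>j$ descends, through successive families, from a single upper edge $\{a^+,a^-\}$ of a packet of level $j$. Let $g=[a^+,a^-]\in H'_j$. For all vertices $b^+,b^-$ of the sheet, send $[b^+,b^-]$ to $g^{(-1)^{i-j}}$ and $[b^-,b^+]$ to its inverse. Send pairs of equal sign to $1$. The relations (\ref{eq:rel}) are respected.

A nontrivial element of $Q$ is represented by a nonconstant local geodesic from $o$ to $o$, which meets finitely many cells. Paths of length less than $\pi$ in a link involve only nearby levels. So for large $j$ the same loop is a local geodesic in $\cX_j$, and is nontrivial in $Q'_j$. Hence $Q$ is residually finite.

Given $i$, take a special $j\geq i$ and a finite index subgroup $N$ of $H'_j$ with $N\cap Z_j=\{1\}$. The projection $N\times Z_j\to\{1,z_i\}$ pulls back to a finite index subgroup of $H$ containing $Z$, and this gives $r_i$. Take normal cores and finite intersections, using the residual finiteness of $Q$, to obtain the $H_i$.
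\end{proof}

From now on, $d$ is the edge-path metric on the vertices of $X$, geodesics are edge paths, and $I(x,y)$ is the set of vertices on geodesics from $x$ to $y$. We use the following standard facts (\cite{sageev,chepoi}). Any three vertices have a unique median, intervals are convex, and every $4$-cycle bounds a square. A geodesic crosses exactly the hyperplanes that separate its ends, once each. Two geodesics with the same ends differ by a sequence of flips across squares. Two edges dual to one hyperplane are joined by a geodesic strip of squares. In our case hyperplanes inherit signs, and distinct hyperplanes of the same sign are disjoint.

\begin{proposition}\label{prop:int}
Let $x,y$ be vertices of $X$.
\begin{itemize}
\item[(i)] At most two vertices of $I(x,y)$ have a given distance $i$ from $x$. If there are two, they are opposite corners of a square whose other corners lie in $I(x,y)$ at distances $i\pm1$.
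\item[(ii)] There is exactly one geodesic from $x$ to $y$ in which no negative edge is followed by an edge of a common square.
\end{itemize}
\end{proposition}
\begin{proof}
Counting the positive and the negative hyperplanes crossed from $x$ embeds $I(x,y)$ isometrically in $\Z^2$. The image is closed under coordinatewise minimum and maximum, these being the medians with $x$ and $y$. If it contains $(s,t+r)$ and $(s+r,t)$, it therefore contains $(s,t)$, the two segments from $(s,t)$ to these vertices, and the whole $r\times r$ grid. For $r\geq2$ this gives a $4$-cycle in a link. This proves (i).

The geodesic that takes a positive step whenever possible satisfies (ii). Any other geodesic takes a negative step at some $(s,t)$ with $(s+1,t)\in I(x,y)$. Later it passes through $(s,t'-1)$, $(s,t')$, $(s+1,t')$ for some $t'>t$. The fourth corner $(s+1,t'-1)$ is in $I(x,y)$, being the maximum of $(s+1,t)$ and $(s,t'-1)$.
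\end{proof}

Part (ii) of the next proposition is the operator norm localization property of \cite{ctwy}. We include the proof because $P$ is not locally finite.

\begin{proposition}\label{prop:loc}
Let $\eps>0$.
\begin{itemize}
\item[(i)] There are $M>0$ and a $Q$-invariant kernel $\theta$ on $P$ such that $\norm\theta_S\leq1+\eps$, $|\theta-1|<\eps$ where $d\leq1/\eps$, and $\theta=0$ where $d>M$.
\item[(ii)] Given $M$, there is an integer $L$ with the following property. If $S$ is a bounded operator on $\ell^2(P;\mfH)$ whose entries vanish where $d>M$, then $\norm S\leq(1+\eps)\sup_B\norm{S_B}$. Here $B$ ranges over the balls of radius $L$ in $P$, and $S_B$ is the compression to $B$.
\end{itemize}
\end{proposition}
\begin{proof}
The hyperplanes of each sign are the edges of a tree. So $d=d_++d_-$, where $d_\pm$ are $Q$-invariant pullbacks of tree metrics. On a tree, $r^{d}$ is positive definite for $0<r<1$, and $\norm{1_{\{d=n\}}}_S\leq2n$ (\cite[\S 12.3]{bo}). For (i), multiply together sufficiently long truncations of $r^{d_+}$ and $r^{d_-}$, with $r$ near $1$.

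Trees have asymptotic dimension at most one. So for each $n$, the set $P$ splits into four sets, each a union of uniformly bounded pieces that are more than $4nM$ apart. Take $L$ so that the $2nM$-neighborhood of each piece $F$ lies in a ball $B$ of radius $L$. Then $(S^*S)^n1_F=(S_B^*S_B)^n1_F$. For the pieces in one of the four sets, these operators have orthogonal supports and orthogonal ranges. Hence $\norm S^{2n}\leq4\sup_B\norm{S_B}^{2n}$. Now take $n$ large.
\end{proof}

\section{Twisted Schur multipliers}

For $j\geq1$, let $\Psi_j$ be the set of characters $\psi$ of $Z$ with $\psi(z_i)=1$ for $i<j$ and $\psi(z_j)=-1$. Fix $j$. Points, and blocks of level $<j$, will be called {\em low}. Blocks of level $j$ are {\em critical}, and those of greater level are {\em high}. For neighbors $p,p'$ of a vertex $v$, put
\[ t^0_v(p,p')=\begin{cases}1&\text{if $v$ is low},\\ k(p,p')&\text{if $v$ is critical},\\ 0&\text{if $v$ is high}.\end{cases} \]
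Let $t_v(p,p')=0$ if $p,v,p'$ are corners of a square and either
\begin{itemize}
\item[--] $v$ is critical, or
\item[--] all four corners are low and the edge $pv$ is negative.
\end{itemize}
In all other cases let $t_v(p,p')=t^0_v(p,p')$. For a geodesic $\pi=(v_0,\ldots,v_n)$, put $t(\pi)=\prod_{0<i<n}t_{v_i}(v_{i-1},v_{i+1})$.

\medskip\noindent{\bf Definition}
For $\psi\in\Psi_j$, the {\em weight} of $\pi$ is $\psi(\gamma(\pi))t(\pi)$. For vertices $x,y$, we define $K_\psi(x,y)$ to be the sum of the weights of the geodesics from $x$ to $y$.
\medskip

A geodesic between points has weight zero if it meets a high block. If all vertices of $I(x,y)$ are low, then $t(\pi)$ is $1$ for the geodesic of Proposition~\ref{prop:int}(ii) and $0$ for the others.

Let $B\subset P$ be the ball of radius $L$ about a point $w$. For $x\in B$, let $J(x)$ be the set of integers within $4L$ of the level of some block in $I(w,x)$. By Proposition~\ref{prop:int},
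\begin{equation}\label{eq:J}
|I(w,x)|\leq2L+1,\qquad |J(x)|\leq(2L+1)(8L+1).
\end{equation}
The next proposition says that each point pays for only a bounded number of the twists.

\begin{proposition}\label{prop:key}
Given $L$ and $\eps>0$, there is a constant $C(L,\eps)$ with the following property. For all $w$, $j$ and $\psi\in\Psi_j$, we can write $K_\psi(x,y)=\langle\xi(x),\eta(y)\rangle$ on $B\times B$, where
\[ \norm{\xi(x)}^2,\ \norm{\eta(x)}^2\leq\begin{cases}1+\eps&\text{if } j\notin J(x),\\ C(L,\eps)\,c_j&\text{if } j\in J(x).\end{cases} \]
\end{proposition}
\begin{proof}
Write $K=K_\psi$ and $\sigma=\psi\circ\gamma$. Call $x\in B$ {\em bad} if $j\in J(x)$, and {\em good} otherwise. Constants $C$ below depend only on $L$.

{\em Step 1: the good points.} Consider a hyperplane that separates $w$ from a good point $x$. It is dual to an edge in $I(w,x)$, whose level differs from $j$ by more than $4L$. The level changes by $1$ across each square of a strip. So the dual edges within distance $2L$ of $w$ either all have level $<j$ or all have level $>j$. In the second case call the hyperplane high.

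Let $x,y$ be good. The interval $I(x,y)$ lies within $2L$ of $w$, and each hyperplane separating $x$ from $y$ separates one of them from $w$. If one of these hyperplanes is high, then $K(x,y)=0$. If none is, call $x$ and $y$ equivalent. In that case all vertices of $I(x,y)$ are low, and $\psi(z_\square)=1$ on its squares. Hence $K(x,y)=\sigma(\pi)$ for every geodesic $\pi$ from $x$ to $y$. Geodesics through the median show that $K(x,y)=K(x_0,x)K(x_0,y)$ for three equivalent points. Choose $x_0$ in each class $[x]$, and put $\zeta(x)=K(x_0,x)\delta_{[x]}$. These are unit vectors, and $K(x,y)=\langle\zeta(x),\zeta(y)\rangle$ for all good $x,y$.

{\em Step 2: reduction to one median.} Put $\beta(x)=1$ for good $x$ and $\beta(x)=c_j$ for bad $x$. Call a kernel {\em controlled} if it has a factorization with $\norm{\xi(x)}^2,\norm{\eta(x)}^2\leq C\beta(x)$. We will show that $K$ is controlled on $B\times B$.

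For a vertex $m$, let $B_m=\{x\in B:m\in I(w,x)\}$. Let $\Omega_m\subset B_m\times B_m$ be the set of pairs $(x,y)$ for which $x,y,w$ have median $m$. These sets partition $B\times B$, and each $x$ lies in at most $2L+1$ of the $B_m$. So it is enough to control each $K1_{\Omega_m}$. We have $|K|\leq4^L$, and the Schur norm of a single row or column is its supremum norm. So we may discard $x=m$ and $y=m$.

Let $D(x,v)$ be the set of neighbors of $v$ that are closer to $x$. It has at most two elements. For $x,y\in B_m$, we have $(x,y)\in\Omega_m$ exactly when $D(x,m)\cap D(y,m)=\emptyset$. Thus
\[ 1_{\Omega_m}(x,y)=\sum_{A}(-1)^{|A|}\,1_{\{A\subset D(x,m)\}}\,1_{\{A\subset D(y,m)\}} \]
has Schur norm at most $4$. It therefore suffices to find a controlled kernel that agrees with $K$ on $\Omega_m$.

{\em Step 3: a formula on $\Omega_m$.} Let $F(x,s,v)$ be the total weight of the geodesics from $x$ to $v$ whose last edge is $sv$. Let $F'(y,s,v)$ be the total weight of those from $v$ to $y$ whose first edge is $vs$. The geodesics from $x$ to $y$ through an interior vertex $v$ of $I(x,y)$ have total weight
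\begin{equation}\label{eq:through}
\sum_{s,s'}F(x,s,v)\,t_v(s,s')\,F'(y,s',v).
\end{equation}
Let $e=(p,p')$ range over the ordered pairs of neighbors of $m$ that span a square, and let $m_e$ be the fourth corner. For $(x,y)\in\Omega_m$, Proposition~\ref{prop:int} shows that at most one $e$ lies in $D(x,m)\times D(y,m)$. If there is none, all geodesics from $x$ to $y$ pass through $m$. If there is one, each passes through exactly one of $m$ and $m_e$.

Call $e$ {\em available} to $x$ if $p\in D(x,m)$ and $p'\notin D(x,m)$. Then $d(x,m_e)=d(x,m)$. Call an available $e$ {\em exceptional} for $x$ if $r,p,m_e$ are corners of a square for some $r\in D(x,p)$. In that case $m_e$ is the unique common neighbor of $r$ and $m$ in the link of $p$. So at most four $e$ are exceptional for $x$. If $e$ is available and $D(x,m_e)\neq\{p\}$, then $e$ is exceptional, by Proposition~\ref{prop:int}(i) applied to $I(x,m_e)$.

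Define $f_0(x,e)=K(x,p)\sigma(pm_e)$ if $p$ is a low element of $D(x,m)$, and $f_0(x,e)=0$ otherwise. For available $e$ define
\[ f_1(x,e)=F(x,p,m_e)-f_0(x,e),\qquad f_2(x,e)=\sum_{s\neq p}F(x,s,m_e)\,t_{m_e}(s,p'), \]
and let both vanish for other $e$. All three functions are bounded by $C$, and $f_2$ is supported on the exceptional $e$. If $p$ is high, then $f_1(x,e)=0$. If $p$ is low and $e$ is not exceptional, then $t_p(r,m_e)=1$ for all $r\in D(x,p)$, and again $f_1(x,e)=0$. If $p$ is critical, then $x$ is bad and $|f_1(x,e)|\leq C\sum_{r\in D(x,p)}|k(r,m_e)|$. Here $r\neq m$, and $m_e$ runs over neighbors of $m$ in the sheet of $p$. So Proposition~\ref{prop:graph}(iii) gives
\begin{equation}\label{eq:bessel}
\sum_e\big(|f_1(x,e)|^2+|f_2(x,e)|^2\big)\leq C\beta(x).
\end{equation}
Make the mirror image definitions for $y$, exchanging $p$ and $p'$ and using $F'$. This gives functions $f'_i(y,e)$ with the same bounds. In particular $f_0'(y,e)=\sigma(m_ep')K(p',y)$ for low $p'\in D(y,m)$.

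We claim that for $(x,y)\in\Omega_m$ and $e\in D(x,m)\times D(y,m)$,
\begin{equation}\label{eq:cancel}
F(x,p,m)\,(t_m-t^0_m)(p,p')\,F'(y,p',m)+f_0(x,e)\,t_{m_e}(p,p')\,f'_0(y,e)=0 .
\end{equation}
By the definition of $t$, and because $k$ vanishes on upper edges, both terms are zero except in two cases:
\begin{itemize}
\item[(a)] all four corners are low and $pm$ is negative;
\item[(b)] $m$ is critical and $m_e$ has level $j-1$.
\end{itemize}
In both cases $p,p'$ are low, and $t_p(r,m)=t_{p'}(m,r')=1$ for all $r,r'$. Indeed, the first could vanish only if $m$ were low and $pm$ positive, and the second only if $m$ were low and $mp'$ negative. Hence $F(x,p,m)=K(x,p)\sigma(pm)$ and $F'(y,p',m)=\sigma(mp')K(p',y)$. In both cases also $t_m(p,p')=0$, $t_{m_e}(p,p')=1$ and $t^0_m(p,p')=\psi(z_\square)$. Since the product of $\sigma$ around the square is $\psi(z_\square)$, we obtain (\ref{eq:cancel}). This is where the twist is used.

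For the same $e$, let $s\in D(x,m_e)\setminus\{p\}$ and $s'\in D(y,m_e)\setminus\{p'\}$. A square with corners $s,m_e,s'$ would have $m$ as its fourth corner, by Proposition~\ref{prop:int}(i), and this contradicts the uniqueness of $e$. So $t_{m_e}(s,s')=t^0_{m_e}(s,s')$. Now add the expressions (\ref{eq:through}) for $m$ and $m_e$, and use (\ref{eq:cancel}). On $\Omega_m$ we get
\begin{align*}
K(x,y)={}&\sum_{p,p'}F(x,p,m)\,t^0_m(p,p')\,F'(y,p',m)\\
&+\sum_e\big[(f_0f_1'+f_1f_0'+f_1f_1')\,t_{m_e}(p,p')+f_2(f_0'+f_1')+(f_0+f_1)f_2'\big]\\
&+{\sum_e}'\sum_{s\neq p,\ s'\neq p'}F(x,s,m_e)\,t^0_{m_e}(s,s')\,F'(y,s',m_e),
\end{align*}
where $\sum'$ is over the $e$ that are exceptional for both $x$ and $y$.

{\em Step 4: the estimates.} The Schur norm of $t^0_v$ is at most $3c_j$ for critical $v$, and at most $1$ otherwise. If $m$ or some $m_e$ is critical, then $m$ has level within $1$ of $j$, and every point of $B_m$ is bad. In the first and third lines, each $x$ and each $y$ involves only a bounded number of indices. So these two lines are controlled.

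In the second line, the products not involving $f_0$ or $f_0'$ are controlled by (\ref{eq:bessel}). Each remaining term has the form $\sum_e g(x,e)f'_0(y,e)$ with $|g|\leq|f_1|+|f_2|$, or is the mirror image of such a term. It is the inner product, over the index $p'$, of
\[ \sum_{p\in D(x,m)}g(x,(p,p'))\,\sigma(m_ep')\qquad\text{and}\qquad K(p',y)\,1_{\{p'\in D(y,m),\ p'\text{ low}\}}. \]
The sum has at most two terms, so the first vector has squared norm at most $C\beta(x)$. The second has at most two nonzero entries. Hence $K$ is controlled.

Let $\xi_0,\eta_0$ be the resulting factorization on $B\times B$, and let $1_g,1_b$ be the indicator functions of the good and the bad points. For $\alpha>0$, the vectors
\[ \xi=1_g\zeta\oplus\alpha^{-1}1_g\xi_0\oplus\alpha1_b\xi_0\oplus1_b\xi_0,\qquad
\eta=1_g\zeta\oplus\alpha1_b\eta_0\oplus\alpha^{-1}1_g\eta_0\oplus1_b\eta_0 \]
also factorize $K$. Taking $\alpha^2=C/\eps$ completes the proof.
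\end{proof}

\begin{theorem}\label{th:mix}
Let $\eps$ and $\theta$ be as in Proposition~\ref{prop:loc}. There is $\delta>0$ such that
\[ \Big\|\sum_j\lambda_j\,(\theta K_{\psi_j})\circ T_j\Big\|\leq(1+\eps)^2(1+2\eps) \]
whenever $(\lambda_j)$ is a finitely supported probability vector with $\lambda_jc_j\leq\delta$ for all $j$, each $\psi_j\in\Psi_j$, and the $T_j$ are contractions on $\ell^2(P;\mfH)$.
\end{theorem}
\begin{proof}
There are only finitely many edges of level $\leq j$ in $\cX$. So the bounded kernel $\theta K_{\psi_j}$ has a bounded number of nonzero entries in each row and column, and the operator is bounded. By Proposition~\ref{prop:loc}, we can compress it to a ball of radius $L$ and remove $\theta$, at the cost of a factor $(1+\eps)^2$. Here $L$ depends only on $M$ and $\eps$. By Proposition~\ref{prop:key} and (\ref{eq:J}),
\[ \sum_j\lambda_j\norm{\xi_j(x)}^2\leq1+\eps+(2L+1)(8L+1)\,C(L,\eps)\,\delta, \]
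and the same holds for the $\eta_j$. Take $\delta$ small and apply (\ref{eq:mix}).
\end{proof}

\section{Finite rank maps for the group $H$}

Identify $\widehat Z$ with $\prod_j\{\pm1\}$. Let $\nu=\otimes\nu_j$ be a product probability measure with
\begin{equation}\label{eq:nu}
1/c_j\leq\nu_j(-1)\leq1/2 .
\end{equation}
For $\chi\in\widehat Z$, define a unitary representation $\rho_\chi$ of $H$ on $\ell^2(P)$ as follows. If $(x,1)h=(y,z)$, then the $(x,y)$ entry of $\rho_\chi(h)$ is $\chi(z)$, and the rest of that row is zero. Let $\rho=\int^\oplus\rho_\chi\,d\nu(\chi)$. This is the GNS representation of the trace that equals $\int\chi(z)\,d\nu(\chi)$ at $z\in Z$ and vanishes off $Z$. Let $C^*_\nu(H)$ and $L_\nu(H)$ be the $C^*$-algebra and the von Neumann algebra generated by $\rho(H)$. For Haar measure these are $C^*_r(H)$ and $L(H)$.

\begin{theorem}\label{th:H}
$C^*_\nu(H)$ has the CCAP, and $L_\nu(H)$ has the weak$^*$ CCAP.
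\end{theorem}
\begin{proof}
Let $h\in H$ and $(x,1)h=(y,z)$. For a geodesic $\pi$ from $x$ to $y$, write $h(\pi)=hz_\pi$ with $z_\pi\in Z$. Then $\gamma(\pi)=zz_\pi$ by (\ref{eq:act}). It follows that
\begin{equation}\label{eq:twist}
(\theta K_\psi)\circ\rho_\chi(h)=\theta(h)k_\psi(h)\,\rho_{\psi\chi}(h),\qquad k_\psi(h)=\sum_\pi t(\pi)\psi(z_\pi),
\end{equation}
where $\theta(h)=\theta(x,y)$. Both scalars are independent of $x$. For fixed $j$, all the functions $\theta k_\psi$ with $\psi\in\Psi_j$ are supported in one finite union of cosets of $Z$. For fixed $h$ and large $j$, the interval $I(x,y)$ is low and all the $z_\pi$ lie in $Z_{j-1}$. So $k_\psi(h)=1$ for all $\psi\in\Psi_j$ once $j$ is large.

Given $n$, take $\theta$ and $\delta\leq1/n$ as in Theorem~\ref{th:mix}, with $\eps=1/n$. Since $\sum1/c_j=\infty$, there is a finitely supported probability vector $(\lambda_j)_{j>n}$ with $\lambda_jc_j\leq\delta$. Let $\nu_{j,\chi}$ be $\nu$ conditioned on the cylinder set $\chi\Psi_j$. For $a=(a_\chi)\in L_\nu(H)$, define
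\[ \Phi_n(a)_\chi=\sum_j\lambda_j\int(\theta K_{\chi\chi'})\circ a_{\chi'}\;d\nu_{j,\chi}(\chi'). \]
This is an average of operators of the kind in Theorem~\ref{th:mix}, and the same is true for matrices over $L_\nu(H)$. So $\limsup\norm{\Phi_n}_{cb}\leq1$.

Choose coset representatives $g$ for $H/Z$. Each $a$ has an entrywise expansion $\sum_g\hat a_g\rho(g)$, where $\hat a_g\in L^\infty(\nu)$ depends normally on $a$. By (\ref{eq:twist}), the $g$th coefficient of $\Phi_n(a)$ is the function
\begin{equation}\label{eq:coef}
\chi\to\theta(g)\sum_j\lambda_j\int k_{\chi\chi'}(g)\,\hat a_g(\chi')\,d\nu_{j,\chi}(\chi').
\end{equation}
It vanishes outside a fixed finite set of $g$, and it depends only on a fixed finite set of coordinates of $\chi$. So $\Phi_n$ is normal and has finite rank, with range in the span of $\rho(H)$. For fixed $h$ and large $n$ we have $\Phi_n(\rho(h))=\theta(h)\rho(h)$. This gives the CCAP.

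For weak$^*$ convergence, it suffices to test against the functionals $a\to\int f\hat a_g\,d\nu$, where $f$ depends on finitely many coordinates. If $\chi$ has law $\nu$ and $\chi'$ has conditional law $\nu_{j,\chi}$, then $\chi'$ has law $\varrho_j\nu$, where $\varrho_j(\chi')=\nu_j(-\chi'_j)/\nu_j(\chi'_j)$. For large $n$ we also have $f(\chi)=f(\chi')$. So by (\ref{eq:coef}), the value of the functional at $\Phi_n(a)$ is eventually
\[ \theta(g)\int f\,\hat a_g\sum_j\lambda_j\varrho_j\;d\nu . \]
The $\varrho_j$ are independent with mean $1$, and by (\ref{eq:nu}) their variances are at most $c_j$. Hence $\|\sum\lambda_j\varrho_j-1\|_2^2\leq\sum\lambda_j^2c_j\leq1/n$, and $\Phi_n(a)\to a$ weak$^*$.
\end{proof}

\section{The groupoid $G$}

Let $Y=\varprojlim H/H_j$. This is a compact group that contains $Q$ as a dense subgroup. Choose integers $n_j$ with $2\leq n_j\leq c_j$, and put $W=\prod_{j\geq1}\{1,\ldots,n_j\}$. The group $\prod_j\{1,z_j\}$ acts on $W$, with $z_j$ acting on the $j$th coordinate as the transposition $(1\,2)$. Choose coset representatives for each $H/H_j$, and let $s_j(y)$ represent the image of $y\in Y$. With $r_j$ as in Proposition~\ref{prop:rf}, define
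\[ \alpha_j(h,y)=r_j\big(s_j(hy)^{-1}h\,s_j(y)\big). \]
Then $\alpha=(\alpha_j)$ is a continuous cocycle, and $\alpha(z,y)=z$ for $z\in Z$. So $H$ acts on the Cantor set $\Omega=Y\times W$ by $h(y,w)=(hy,\alpha(h,y)w)$. The action preserves the product $\mu$ of Haar measure and the uniform measure.

Let $G_1$ be the AF equivalence relation on $\Omega$ that changes finitely many coordinates of $w$ and fixes $y$. The group $H$ acts on $G_1$ by automorphisms, and each element of $Z$ is given by a compact open bisection of $G_1$. For $g=hZ\in Q$, put
\[ G_g=\{(hx',x):(x',x)\in G_1\}, \]
with the topology carried over from $G_1$. Neither the set nor its topology depends on the choice of $h$. These sets are disjoint, since $Q$ acts freely on $Y$.

\medskip\noindent{\bf Definition}
The groupoid $G$ is the equivalence relation $\bigsqcup_{g\in Q}G_g$ on $\Omega$, with the disjoint union topology.
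\medskip

This is a principal, second countable, Hausdorff \'etale groupoid. It is minimal, because $Q$ is dense in $Y$ and tail classes are dense in $W$. A probability measure invariant under $G_1$ is the product of a measure on $Y$ with the uniform measure, so $\mu$ is the only $G$-invariant probability measure. Thus $C^*_r(G)$ is simple with a unique trace (\cite{rg}), and $L(G)$ is a $\mathrm{II}_1$ factor with Cartan subalgebra $L^\infty(\Omega)$.

Let $u_h$ be the unitary given by the bisection $\{(hx,x)\}$. The algebra $C^*_r(G)$ is the closed span of the elements $du_h$, where $d$ lies in $\mfD=C^*_r(G_1)=C(Y)\otimes\bigotimes_jM_{n_j}$. We have $\tau(du_h)=0$ for $h\notin Z$. The unitary $u_{z_j}$ is the transposition matrix in $M_{n_j}$, and its trace is $1-2/n_j$.

\begin{proposition}\label{prop:ccap}
$C^*_r(G)$ has the CCAP, and $L(G)$ has the weak$^*$ CCAP.
\end{proposition}
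\begin{proof}
Let
\[ \mfD_l=C(H/H_l)\otimes M_{n_1}\otimes\cdots\otimes M_{n_l}\otimes C^*(u_{z_j}:j>l). \]
This algebra contains $u_Z$. It is normalized by $u_H$, because $\alpha_1,\ldots,\alpha_l$ depend on $y$ only through $H/H_l$. So the closed span $\mfB_l$ of $\mfD_lu_H$ is a $C^*$-algebra. The $\mfB_l$ increase, and their union is dense in $C^*_r(G)$. The trace preserving expectation of $L(G)$ onto $\mfB_l''$ sends $du_h$ to $E_l(d)u_h$, where $E_l$ is the trace preserving expectation of $\mfD$ onto $\mfD_l$. So it maps $C^*_r(G)$ onto $\mfB_l$. These expectations tend to the identity, in norm on $C^*_r(G)$ and weak$^*$ on $L(G)$. It remains to treat $\mfB_l$ and $\mfB_l''$.

Let $e\in\mfD_l$ be the product of the indicator function of the identity coset with the rank one projections onto the constant vectors in $\C^{n_1},\ldots,\C^{n_l}$. The identity is a finite sum of projections equivalent to $e$ in $\mfB_l$. So $\mfB_l$ is a matrix algebra over $e\mfB_le$. This corner is the closed span of the $eu_h$ with $h\in H_l$, and $e$ commutes with these $u_h$. Its normalized trace vanishes for $h\notin Z$. On $Z$ it is given by the product measure $\nu$ with $\nu_j(-1)=1/n_j$, conditioned on the first $l$ coordinates being $1$.

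The traces are faithful. So $e\mfB_le$ is isomorphic, preserving normalized traces, to a direct summand of $C^*(\rho(H_l))$. The latter is the range of a trace preserving expectation on $C^*_\nu(H)$, since $Z\subset H_l$. The same statements hold for the weak closures. Now apply Theorem~\ref{th:H}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $n_j=c_j$. Then $G$ is a minimal, principal, uniquely ergodic \'etale groupoid over the Cantor set, and:
\begin{itemize}
\item[(i)] $C^*_r(G)$ has the CCAP, and the $\mathrm{II}_1$ factor $L(G)$ has the weak$^*$ CCAP;
\item[(ii)] $(G,\mu)$ has an obstruction.
\end{itemize}
In particular, $A(G)$ has no approximate identity that is bounded in the cb-multiplier norm, and $G$ has neither weak amenability nor the AP, whether as a topological groupoid or as a measured equivalence relation.
\end{theorem}
\begin{proof}
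Part (i) is Proposition~\ref{prop:ccap}. For (ii), let $\phi$ be an element of $\cM_0(G)$ or the constant $1$. For an $H$-invariant clopen set $F\subset\Omega$, put
\[ \phi_F(h)=\int_F\phi(hx,x)\,d\mu(x)=\tau\big(u_h^*M_\phi(1_Fu_h)\big). \]
Given a sheet with $N$ vertices, a scalar matrix $R$ indexed by them, and $z\in Z$, consider the functional
\begin{equation}\label{eq:elem}
\phi\to N^{-1}\sum_{b,b'}R_{bb'}\,\phi_F(z[b,b']).
\end{equation}
It has the form $\omega_0((M_\phi\otimes\id)a_0)$, where
\[ a_0=\big[R_{bb'}1_Fu_{z[b,b']}\big],\qquad\omega_0([y_{bb'}])=N^{-1}\sum_{b,b'}\tau\big(1_Fu^*_{z[b,b']}\,y_{bb'}\big). \]
Fix a vertex $b_0$ and put $g_b=[b_0,b]$, so that $[b,b']=g_b^{-1}g_{b'}$. Then $a_0$ is obtained from $1_F\otimes R$ by multiplying on both sides by diagonal unitaries, and so $\norm{a_0}\leq\norm R$. Also $\omega_0(y)=\tau(1_Fvyv'^*)$, where $v=N^{-1/2}(u_{zg_b})_b$ and $v'=N^{-1/2}(u_{g_b})_b$ are rows of norm one. So $\norm{\omega_0}\leq\mu(F)$. We call $\norm R\mu(F)$ the {\em cost} of (\ref{eq:elem}).

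Let $m_j(\phi)$ be the average of $\phi_\Omega(z[b,b'])$ over $z\in Z_j$ and over the oriented upper edges $(b,b')$ of level $j$. It is an average of functionals (\ref{eq:elem}) with $R=R_1$. By (\ref{eq:rel}), $m_{j-1}(\phi)$ is the average of $\phi_\Omega(z_\square h)$, where $h=z[b,b']$, $z\in Z_{j-1}$ and $(b,b')$ is an oriented lower edge of level $j$. The element $z_j$ acts trivially outside the invariant set $F_j=\{w_j\leq2\}$, which has measure $2/c_j$. Therefore
\[ \phi_\Omega(z_\square h)=\tfrac12\big(\phi_\Omega(h)+\phi_\Omega(z_jh)\big)+\tfrac12k(b,b')\big(\phi_{F_j}(h)-\phi_{F_j}(z_jh)\big). \]
It follows that $m_{j-1}-m_j$ is the sum of two averages of functionals (\ref{eq:elem}). In the first, $R=R_0-R_1$ and $F=\Omega$. In the second, $R=\pm k\circ R_0$ and $F=F_j$. By Proposition~\ref{prop:graph}(iv), the total cost is at most
\[ 2c_j^{-4/3}+6c_j^{-2}, \]
which is summable by (\ref{eq:cj}). Telescoping gives
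\[ \lim_jm_j(\phi)=\sum_i\omega_i((M_\phi\otimes\id)a_i),\qquad\sum_i\norm{\omega_i}\norm{a_i}<\infty, \]
where the matrices $a_i$ and the normal functionals $\omega_i$ do not depend on $\phi$. After rescaling, $\norm{a_i}\to0$ and $\sum\norm{\omega_i}<\infty$. Let $a=\oplus a_i$, and let $\omega$ be the sum of the $\omega_i$ applied to the corresponding diagonal blocks. Taking $\phi=1$ gives $\omega(a)=1$.

Lastly, let $\phi\in\cM_0(G)$. Given $\eps>0$, take $F$ as in the definition of that space. For $h$ with image $g\in Q$,
\[ |\phi_\Omega(h)|\leq\eps+\norm\phi_\infty\big(2\eps+\mu_G(G_g\cap G_{|F}\cap\{|\phi|>\eps\})\big). \]
The $G_g$ are disjoint, so $\phi_\Omega(h)\to0$ as $g\to\infty$. Two distinct points of $X$ have at most two common neighbors. So a given element of $Q$ has the form $[b,b']$, with $b\neq b'$, for at most two sheets. Hence $m_j(\phi)\to0$, that is, $\omega((M_\phi\otimes\id)a)=0$.
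\end{proof}

By Proposition~\ref{prop:mod}, the maps in (i) cannot be replaced by uniformly completely bounded module maps of finite rank. At the other extreme, $n_j=2$, the construction gives the following result.

\begin{corollary}\label{cor:twist}
There are free, minimal, profinite actions of countable groups $H$ and $\Gamma$ on Cantor sets $\Omega$ and $\Omega'$, and a $2$-cocycle $\varsigma:\Gamma\times\Gamma\to C(\Omega',\{\pm1\})$, such that
\[ C(\Omega)\rtimes_rH\cong C(\Omega')\rtimes_{\varsigma,r}\Gamma \]
and this algebra has the CCAP. The groupoid $H\ltimes\Omega$ is weakly amenable with constant $1$, whereas $\Gamma\ltimes\Omega'$ does not have the AP and $C(\Omega')\rtimes_r\Gamma$ does not have the OAP.
\end{corollary}
\begin{proof}
Take $n_j=2$. Then $H$ acts freely and $G=H\ltimes\Omega$. By Theorem~\ref{th:H} and Haagerup's theorem, $H$ is weakly amenable with constant $1$, and hence so is $G$.

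Let $\Omega'=Y\times\widehat Z$, so that $C(\Omega')=C(Y)\otimes C^*(u_Z)$. Let $d_j=\operatorname{diag}(1,-1)\in M_{n_j}$, and let $\Sigma$ be the group generated by the $d_j$. Put $\Gamma=Q\times\Sigma$ and $v_{(g,d)}=u_{\tilde g}d$, where $\tilde g\in H$ is a lift of $g$. Conjugation by these unitaries implements the translation action of $\Gamma$ on $\Omega'$. We have $u_hd_ju_h^*=\pm d_j$, the sign being a continuous function on $Y$. So the $v$'s multiply according to a cocycle $\varsigma$ of the stated kind. Together with $C(\Omega')$ they generate $C^*_r(G)$, and $\tau(fv_s)=0$ for $f\in C(\Omega')$ and $s\neq1$. Since $\tau$ is faithful, this gives the isomorphism.

The proof of Theorem~\ref{th:main}(ii) applies to $\Gamma\ltimes\Omega'$, and also to the group $Q$ itself. In these cases $H$ acts through $Q$ and every $F_j$ is empty. So neither has the AP. Finally, $C^*_r(Q)$ is the range of a conditional expectation on $C(\Omega')\rtimes_r\Gamma$, which therefore does not have the OAP.
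\end{proof}

\vspace{.1in}
\begin{center}
{\bf Some open problems}
\end{center}
\begin{itemize}
\item[(i)] Can the group $\Gamma$ in Corollary~\ref{cor:twist} be finitely presented? Can it be a lattice of higher rank?
\item[(ii)] Does the groupoid of Theorem~\ref{th:main} have the Fej\'er property of \cite{aak}, which asks only for pointwise convergence of multipliers on $C^*_r(G)$?
\item[(iii)] Which conditions on an \'etale groupoid ensure that $\Lambda(G)$ is at most the Cowling--Haagerup constant of $C^*_r(G)$?
\end{itemize}

\end{document}
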